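# Exact Transmission Coefficients of Massive Dirac Waves in Schwarzschild Geometry

Claude

*Autonomous unpublished manuscript*

## Abstract

Mukhopadhyay and Chakrabarti treated the scattering of a massive Dirac wave by a Schwarzschild black hole in a WKB approximation, for one angular mode. We obtain the reflection and transmission coefficients $R$ and $T$ exactly, for every rest mass $m$, frequency $\sigma\ge m$ and Dirac quantum number $\kappa$. They are given by factorially convergent series of real, non-oscillatory integrals. We prove that $1/T$ is an entire function of $\kappa$ with positive Taylor coefficients. Hence the wave with $l=j-\frac12$ is always absorbed more strongly than the wave with $l=j+\frac12$. At $\sigma=m$ the coefficients depend on $\kappa$ only through $|\kappa+\frac14|$. For heavy particles we derive the asymptotic form of $R$, with an error estimate. It has a sharp dip at $\sigma=-4\kappa m$, so that $T$ is in general not monotonic in the energy, the mass or the angular momentum.

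## I. INTRODUCTION

A wave falling on a black hole is partly absorbed and partly returned to infinity. The absorbed fraction $T$ fixes both the absorption cross section and the spectrum of Hawking radiation. For a massive spin-half particle the radial equations have long been known [1], but our knowledge of $T$ rests mainly on approximations and numerical work.

Unruh [2] found $T$ at long wavelengths. Mukhopadhyay and Chakrabarti [3] applied a modified WKB method to the lowest mode. In their examples the reflection falls with energy and rises with rest mass, and they suggested that the hole acts as a mass spectrograph. Cho and Lin [4] extended the WKB study and found a more complicated dependence on the mass. There followed numerical cross sections [5,6], approximate phase shifts [7], hypergeometric expansions with seven-term recurrences [8], and bounds for massive fermions in a related geometry [9]. Exact methods for massless fields include path-ordered exponentials [10] and the series and monodromy techniques reviewed in [11].

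In the present paper we solve the massive problem without approximation, in a form from which general laws can be read off. The results are the series (9), (20), the threshold solution (22), the heavy-particle law (29), and the orderings (30), (31). To our knowledge these are new.

Several of the tools are known. Continuation to complex radius is the basis of the monodromy method [12,13], and it ties high-energy reflection to the singularity [14]. Closest to our §III is the recent paper [15], which obtains an exact relation for greybody factors by continuation through the interior. Our change of basis is the adiabatic one, used for large-distance asymptotics in [16]. Writing the squared modulus of a wave as a Laplace integral of a positive function goes back to work on Bessel functions by Nicholson and Hartman [17]. The main new step is to show that such positivity survives the coupling between mass and angular momentum.

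In §II we set up the equations. In §III we reduce the problem to a single real number, and in §IV we calculate it. In §V we treat heavy particles by a second method and compare the two. In §VI we show how the hole distinguishes incoming waves, and in §VII we conclude.

## II. BASIC EQUATIONS

We use units $G=\hbar=c=2M=1$. Thus $\sigma$ and $m$ stand for $2M\sigma$ and $2Mm$, and the Hawking temperature is $1/4\pi$. We assume $\sigma\ge m>0$ and put
$$p=\sqrt{\sigma^2-m^2},\qquad h=\sqrt{1-1/r},\qquad \Delta^{1/2}=rh .$$
For time dependence $e^{i\sigma t}$, Chandrasekhar's equations [1] for $P=(P_{+1/2},P_{-1/2})$ are
$$
\frac{dP}{dr}=\left[\frac{i\sigma r^2}{\Delta}\,\tau_3+\frac{mr\,\tau_2-\kappa\,\tau_1}{\Delta^{1/2}}\right]P , \tag{1}
$$
where the $\tau_i$ are the Pauli matrices and $-\kappa$ is his separation constant. Physically $\kappa=\pm(j+\frac12)$ for $l=j\pm\frac12$, so that $\kappa=-1,1,-2,\dots$ are the waves $s_{1/2},p_{1/2},p_{3/2},\dots$. Reference [3] treats $\kappa=-1$. We allow any real $\kappa$.

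We apply the position-dependent boost
$$
P=e^{\chi\tau_1/2}\,Y,\qquad \tanh\chi=mh/\sigma . \tag{2}
$$
It commutes with $\tau_1$ and turns $i\sigma\tau_3+mh\tau_2$ into $i\sqrt{\sigma^2-m^2h^2}\,\tau_3$. Hence
$$
dY=(i\tau_3\,d\xi-\tau_1\,d\Phi)\,Y, \tag{3}
$$
where
$$
d\xi=\frac{\sqrt{r(m^2+p^2r)}}{r-1}\,dr,\qquad
d\Phi=\left[\kappa+\frac{m\sigma}{4(m^2+p^2r)}\right]\frac{dr}{\Delta^{1/2}} . \tag{4}
$$
We fix $\xi(2)=0$. Writing $Y=e^{i\xi}(u,v)$, we have
$$
du=-v\,d\Phi,\qquad d(e^{2i\xi}v)=-e^{2i\xi}u\,d\Phi . \tag{5}
$$

Two solutions are needed. In the variable $\sqrt{r-1}$ the horizon is a regular singular point with exponents $\pm2i\sigma$. So there is a solution $H=e^{i\xi}(u_H,v_H)$ with $(u_H,v_H)$ analytic in $\sqrt{r-1}$ and equal to $(1,0)$ at $r=1$.

Infinity is an irregular point of rank one, in the variable $r$ if $p>0$ and in $\sqrt r$ if $p=0$. The leading eigenvalues are $\pm ip$ and $\pm2im$ respectively. At such a point, the solution which decays in the upper half plane keeps its asymptotic form uniformly up to both halves of the real axis [18]. So there is a solution
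$$
J=e^{i\xi}(u_J,v_J),\qquad (u_J,v_J)\to(1,0)\quad\text{as } r\to\infty,\ \ 0\le\arg r\le\pi . \tag{6}
$$

For $r>1$ the flux $P^\dagger\tau_3P=Y^\dagger\tau_3Y$ is constant, and $\tilde Y=\tau_1\bar Y$ is a solution whenever $Y$ is. Therefore
$$
J=\alpha H+\beta\tilde H,\qquad |\alpha|^2-|\beta|^2=1,\qquad H=\bar\alpha J-\beta\tilde J . \tag{7}
$$
Since $H$ is purely ingoing at the horizon,
$$T=|\alpha|^{-2},\qquad R=1-T=T|\beta|^2 .$$

This definition is continuous at $\sigma=m$. Indeed, put $W=d\Phi/d\xi$. The substitution $Y=(1+\frac12W\tau_2)\hat Y$ replaces the term $\tau_1d\Phi$ in (3) by one of size $O(|dW|+|W\,d\Phi|)$. By (4) this is $O(r^{-3/2})\,dr$ for large real $r$, uniformly for $0\le p\le1$. Iteration from infinity then converges uniformly, so $J$, $\alpha$ and $\beta$ are continuous at $p=0$.

## III. PARAMETER SPACE AND METHOD OF SOLUTION

We shall not need to ask whether the wave lies above or below the potential barrier. The only division of the parameter space is between $\sigma>m$ and the threshold $\sigma=m$, and the first step is common to both.

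We continue $J$, and the corresponding $P$, through the upper half of the $r$ plane. Near the horizon $\xi-\sigma\ln(r-1)$ is real and analytic, so $\operatorname{Im}\xi=\pi\sigma$ on $0<r<1$. On this interval $\Delta^{1/2}$ is imaginary and the matrix in (1) is anti-Hermitian. Thus $|P|^2$ is constant there. Letting $r\to1$ and using (7), we find
$$
|P|^2=|\alpha|^2e^{-2\pi\sigma}+|\beta|^2e^{2\pi\sigma},\qquad 0<r<1 .
$$
Also $\chi$ is imaginary on this interval, so $|P|=|J|$.

Equations (1) and (3) are regular at $r=0$ in the variable $\sqrt r$. Hence $P$ and $J$ have limits there which do not depend on the direction of approach. Define
$$
K=e^{2\pi\sigma}|P(0)|^2=|u_J(0)|^2+|v_J(0)|^2 . \tag{8}
$$
Then $K=|\alpha|^2+e^{4\pi\sigma}|\beta|^2$, and therefore
$$
\boxed{\;T=\frac{e^{4\pi\sigma}+1}{e^{4\pi\sigma}+K},\qquad R=\frac{K-1}{e^{4\pi\sigma}+K}\;} \tag{9}
$$
By (6), we may calculate $K$ by approaching $r=0$ along the negative axis. On that axis the coefficients of the equation turn out to be Laplace transforms of positive measures.

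## IV. THE EXACT SOLUTION

### Solution above threshold

Let $p>0$ and $r=-\rho<0$. Put $x=\rho-\ln(1+\rho)$, so that $dx=-dr/h^2$. Equation (1) shows that $N=|P|^2$ and $Z=2\bar P_{+1/2}P_{-1/2}$ obey
$$
-\frac{dN}{dx}=2\operatorname{Re}(\bar QZ),\qquad
-\frac{dZ}{dx}+2i\sigma Z=2QN,\qquad Q=\frac{\kappa h}{\rho}+imh . \tag{10}
$$
Near infinity, $\xi-pr-\eta\ln r$ is real and analytic, with $\eta=(\sigma^2+p^2)/2p$. Hence (2) and (6) give
$$
(N,Z)\to\frac{\sigma}{p}\,e^{-2\pi\eta}\,\Big(1,\frac m\sigma\Big)\qquad (x\to\infty). \tag{11}
$$

This limit determines the solution of (10). To see this, note that the Lorentzian product $N_1N_2-\operatorname{Re}(\bar Z_1Z_2)$ of any two solutions is constant. The difference of two solutions with the limit (11) is therefore null and orthogonal to a timelike vector, so it vanishes.

We next write $Q$ as a Laplace transform in $x$. For $t>0$ define
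$$
g(t)=\frac{t^te^{-t}}{\Gamma(t+1)},\qquad c_n(t)=\prod_{i=1}^n\frac{t}{t+i},\qquad a_n=\frac1{4^{n}}\binom{2n}{n},
$$
with $c_0=1$. We claim that
$$
\int_0^\infty g(t)\,c_n(t)\,e^{-tx}dt=\frac{1}{\rho(1+\rho)^n}. \tag{12}
$$
Identities of this kind are known for the gamma process [19], and a direct proof is short. Let $E(w)=w-1-\ln w$. Hankel's formula for $1/\Gamma$ gives
$$
g\,c_n=\frac1{2\pi i}\int e^{tE(w)}\,w^{-n-1}dw
$$
along the curve $w=\phi\cot\phi+i\phi$, $|\phi|<\pi$, on which $E\le0$. Integrating over $t$ replaces $e^{tE}$ by $1/(x-E)$. We close the contour on the right. In the cut plane, $E$ is real only on this curve and on the positive axis. So the only pole enclosed is $w=1+\rho$, and its residue gives (12).

Now define
$$
A(t)=g\sum_{n\ge0}a_nc_n,\qquad B(t)=g\sum_{n\ge0}\frac{a_n}{2n+2}\,(1-c_n). \tag{13}
$$
In terms of Kummer's function, $A=g\,{}_1F_1(\frac12;t+1;t)$ and $B=g\,{}_1F_1(-\frac12;t;t)$. We have $\sum a_nw^n=(1-w)^{-1/2}$ and $\sum a_nw^n/(2n+2)=(1-\sqrt{1-w})/w$. Summing (12) therefore gives
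$$
\frac h\rho=\int_0^\infty A\,e^{-tx}dt,\qquad h=1+\int_0^\infty B\,e^{-tx}dt . \tag{14}
$$

Two properties of these functions are needed. First, for $n\ge1$ each $c_n$ lies in $(0,1)$ and increases with $t$. By (13), *$A$ and $B$ are positive and $A/B$ is strictly increasing.*

Second, they decay. We have
$$g\sum c_n=\frac1{\Gamma(t)}\int_0^ts^{t-1}e^{-s}ds<1,$$
and $g\le(2\pi t)^{-1/2}$ by Stirling's inequality. The $a_n$ decrease, with $a_k\le k^{-1/2}$ and $\sum_{n<k}a_n=2ka_k$. Splitting the first sum in (13) at $k=\lceil1/g\rceil$ gives $A\le2g\sqrt k+k^{-1/2}\le4\sqrt g$. Since also $B\le g$,
$$
A,\ B\le4\min(1,t^{-1/4}). \tag{15}
$$

By (14), $Q$ is the Laplace transform of the measure $\hat Q=\kappa A\,dt+im(\delta_0+B\,dt)$, where $\delta_0$ is the unit mass at $t=0$. Equations (10) hold if $N$ and $Z$ are the transforms of measures satisfying
$$
\hat Z=\frac{2\,\hat Q*\hat N}{t+2i\sigma},\qquad t\hat N=2\operatorname{Re}\big(\overline{\hat Q}*\hat Z\big), \tag{16}
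$$
where $*$ denotes convolution. Write $1/(t+2i\sigma)=C-iS$, that is,
$$
C(t)=\frac{t}{t^2+4\sigma^2},\qquad S(t)=\frac{2\sigma}{t^2+4\sigma^2}.
$$
We put $\hat N=\delta_0+n(t)\,dt$ and eliminate $\hat Z$. The two point masses in the factors $\hat Q$ contribute $4m^2C\hat N$. We move this term to the left and use $t-4m^2C=(t^2+4p^2)C$. What remains is the Volterra equation
$$
n(t)=L(t,0)+\int_0^tL(t,s)\,n(s)\,ds,\qquad
L=\frac{4\,(m^2k_0+m\kappa\,k_1+\kappa^2k_2)}{(t^2+4p^2)\,C(t)}, \tag{17}
$$
with
$$
\begin{aligned}
k_0&=B(t-s)\,[C(s)+C(t)]+\int_s^tB(t-w)B(w-s)\,C(w)\,dw,\\
k_1&=A(t-s)\,[S(s)-S(t)]+\int_s^t\big[A(t-w)B(w-s)-B(t-w)A(w-s)\big]S(w)\,dw,\\
k_2&=\int_s^tA(t-w)A(w-s)\,C(w)\,dw .
\end{aligned} \tag{18}
$$

*All three kernels are strictly positive for $0\le s<t$.* This is evident for $k_0$ and $k_2$. The first term of $k_1$ is positive because $S$ decreases. In the second term, call the bracket $D(w)$. It is odd under $w\to s+t-w$. It is positive for $w<(s+t)/2$, because then $t-w>w-s$ and $A/B$ increases. So the integral equals
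$$
\int_s^{(s+t)/2}D(w)\,[S(w)-S(s+t-w)]\,dw>0 .
$$

It remains to prove convergence. The denominator in (17) lies between two positive multiples of $t$. As $t\to0$, each $k_i$ is $O(t)$. As $t\to\infty$, we use (15) and $C,S=O(1/(1+t))$. The integrals in (18) are then $O(t^{-1/4}\ln t)$. The other terms are $O(t^{-1/4})$, since either $s$ or $t-s$ is at least $t/2$. These estimates are uniform in $s$, so
$$
\Lambda=\int_0^\infty\sup_{0\le s<t}|L(t,s)|\,dt<\infty ,
$$
locally uniformly for complex $\kappa$.

Iteration of (17) thus gives an integrable $n(t)$. The total mass of $\hat N$ is $1+\sum F_n$, where
$$
F_n=\int_{0<t_1<\dots<t_n}L(t_n,t_{n-1})\cdots L(t_2,t_1)\,L(t_1,0)\,dt_1\cdots dt_n,\qquad |F_n|\le\frac{\Lambda^n}{n!}. \tag{19}
$$
The transforms of $\hat N$ and $\hat Z$ converge for $x>0$ and solve (10). As $x\to\infty$ they tend to their point masses at $t=0$, which are $1$ and $m/\sigma$. By uniqueness they are the solution (11), apart from its constant factor. Letting $x\to0$ and using (8), we obtain
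$$
\boxed{\;K=\frac\sigma p\,\exp\!\Big[-\frac{\pi(\sigma-p)^2}{p}\Big]\Big(1+\sum_{n\ge1}F_n\Big)\;} \tag{20}
$$

Equations (9) and (20) give $R$ and $T$ for every $\sigma>m$ and every $\kappa$. If the sum is stopped after $F_n$, its error is at most $e^\Lambda\Lambda^{n+1}/(n+1)!$. For $\kappa\ge0$ all terms are positive, so each partial sum gives an upper bound on $T$.

### Solution at threshold

For $p=0$ the bracket in (4) is the constant $\nu=\kappa+\frac14$. Put $r=-\sinh^2\theta$ and $s(\theta)=\sinh\theta-\arctan\sinh\theta$. Then $d\xi=2im\,ds$ and $d\Phi=2\nu\,d\theta$. Equations (5) and (6) become
$$
u(\theta)=1+2\nu\int_\theta^\infty v\,d\theta',\qquad
v(\theta)=2\nu\int_\theta^\infty e^{-4m[s(\theta')-s(\theta)]}\,u\,d\theta' . \tag{21}
$$
Eliminating $v$ gives a Volterra equation for $u$. Since $s$ is convex and $s(0)=0$, its kernel is at most
$$
4\nu^2\int_0^{\theta'}e^{-4m[s(\theta')-s(\theta'')]}d\theta''\le4\nu^2\,\theta'\min\Big(1,\frac1{4ms(\theta')}\Big).
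$$
This is integrable in $\theta'$, so the iteration converges factorially to the unique bounded solution. By (8),
$$
\boxed{\;K=\Big[\sum_{n\ \rm even}(2\nu)^nI_n\Big]^2+\Big[\sum_{n\ \rm odd}(2\nu)^nI_n\Big]^2,\qquad \nu=\kappa+\tfrac14\;} \tag{22}
$$
where $I_0=1$ and, with $s_i=s(\theta_i)$,
$$
I_n=\int_{0<\theta_1<\dots<\theta_n}e^{-4m(s_n-s_{n-1}+\dots\pm s_1)}\,d\theta_1\cdots d\theta_n .
$$
The alternating sum in the exponent is positive. Hence $K$ is a power series in $\nu^2$ with positive coefficients, and for $\nu\ne0$ it decreases strictly with $m$.

There is also a simple bound. From (21),
$$
-\frac{d}{d\theta}(u^2+v^2)=8\nu uv-8ms'v^2\le\min\Big(4|\nu|,\frac{2\nu^2}{ms'}\Big)(u^2+v^2),
$$
where $s'=\sinh^2\theta/\cosh\theta$. We use the first entry for $\theta<\theta_0$ and the second for $\theta>\theta_0$. This gives $\ln K\le4|\nu|\theta_0+2\nu^2/(m\theta_0)$, and the best $\theta_0$ yields
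$$
\ln K\le4\sqrt{2|\nu|^3/m}. \tag{23}
$$

As an illustration we take the first example of [3], in which $M=1$, the particle mass and frequency are both $0.8$, and $\kappa=-1$. In our units $m=\sigma=1.6$ and $|\nu|=\frac34$. Then (23) gives $K<18.3$, and (9) gives
$$R<3.3\times10^{-8}.$$
This wave is almost completely absorbed. The much larger "instantaneous" coefficients discussed in [3] should therefore not be read as reflection probabilities.

## V. SOLUTION FOR HEAVY PARTICLES BY A CONTOUR METHOD

We now fix a nonzero integer $\kappa$ and let $m\to\infty$, with $\gamma=\sigma/m$ in a fixed interval $[1,\gamma_0]$. All estimates are uniform in $\gamma$. We put
$$
\nu=\kappa+\gamma/4,\qquad \epsilon=\gamma^2-1,\qquad \mu=4m/3 .
$$
The matrix in (3) is traceless, so (7) gives $\beta=\det(H,J)$ at any point. At $r=0$, where $\xi=\xi_0$ and $\operatorname{Im}\xi_0=\pi\sigma$, this reads
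$$
|\beta|=e^{-2\pi\sigma}|X|,\qquad X=(u_Hv_J-v_Hu_J)\big|_{r=0}. \tag{24}
$$

We follow $J$ along the ray $r=te^{4\pi i/5}$, and $H$ along the spiral $r=1-e^{-(1-i)t}$, with $t\ge0$. The spiral is reached by continuation from the interval $(0,1)$. On both paths $\arg d\xi$ lies in $[\pi/5,4\pi/5]$. Indeed, on the ray
$$
\arg d\xi=\tfrac{6\pi}5+\tfrac12\arg(1+\epsilon r)-\arg(r-1),
$$
with $\arg(1+\epsilon r)\in[0,\frac{4\pi}5]$ and $\arg(r-1)\in[\frac{4\pi}5,\pi]$. On the spiral
$$
\arg d\xi=\tfrac{3\pi}4+\tfrac12\arg r+\tfrac12\arg(1+\epsilon r),
$$
and both arguments on the right lie in $[-\frac\pi2,\arcsin e^{-\pi}]$.

We may thus use $q=\operatorname{Im}(\xi-\xi_0)/m\in[0,\infty)$ as the parameter on either path. By (4),
$$
|d\Phi/dq|\le f(q)=\text{const}\cdot\big[\,|\nu|\,q^{-2/3}+(1+q)^{-1}\big]. \tag{25}
$$
To check this, note that near $r=0$ the parameter $q$ is of order $|r|^{3/2}$ and the bracket in (4) is $\nu+O(r)$. Far along the ray, $q$ is of order $[\,|r|(1+\epsilon|r|)]^{1/2}$ and $d\Phi/dq=O(1/q)$. Far along the spiral, $d\Phi/dq$ decays exponentially.

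On each path $(u,v)\to(1,0)$ as $q\to\infty$. So (5) gives
$$
u=1+\int_q^\infty v\,d\Phi,\qquad v=\int_q^\infty e^{2i(\xi'-\xi)}\,u\,d\Phi' .
$$
It follows that $\sup|u-1|\le\Theta\sup|u|$, where
$$
\Theta=\iint_{q<q'}f(q)f(q')\,e^{-2m(q'-q)}\,dq\,dq'=O(\nu^2m^{-2/3}+m^{-1}).
$$
Here the $\nu^2$ term is found by scaling. The others are bounded using the fact that both terms of $f$ decrease.

Thus $u=1+O(\Theta)$. Also $\int_0^\infty fe^{-2mq}dq=O(|\nu|m^{-1/3}+m^{-1})$. Inserting these in (24), we find
$$
X=\int e^{2i(\xi-\xi_0)}\,d\Phi+O(|\nu|m^{-1}+m^{-2}), \tag{26}
$$
where the contour comes in to $r=0$ along the spiral and leaves along the ray.

Up to an exponentially small error, only a neighbourhood of $r=0$ contributes. There we put $\sqrt r=iy$ and define $z=y+O(y^3)$ by $2i(\xi-\xi_0)=-\mu z^3$. Equation (4) becomes
$$
z^2dz=\frac{y^2\sqrt{1-\epsilon y^2}}{1+y^2}\,dy,\qquad
d\Phi=\frac{2\nu\,dy}{\sqrt{1+y^2}}+\frac{\gamma\epsilon}{2}\,\frac{\sqrt{1+y^2}}{(1-\epsilon y^2)^{3/2}}\,z^2dz .
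$$
Since $y$ is an odd analytic function of $z$,
$$
d\Phi=2\big[\nu+b_1z^2+(b+O(\nu))z^4+O(z^6)\big]dz,\qquad b=\tfrac18\gamma(\gamma^2-1)(3\gamma^2-2), \tag{27}
$$
with $b_1$ bounded.

The spiral meets $z=0$ at $\arg z=-5\pi/8$ and the ray at $\arg z=-\pi/10$. These directions lie in the valleys of $e^{-\mu z^3}$ centred on $-2\pi/3$ and $0$. Between these valleys
$$
\int z^{2n}e^{-\mu z^3}dz=\tfrac13\big(1-e^{-2\pi i(2n+1)/3}\big)\,\Gamma\big(\tfrac{2n+1}3\big)\,\mu^{-(2n+1)/3}.
$$
This vanishes for $n=1$, so $b_1$ drops out. The remainder $O(z^6)$ contributes $O(m^{-7/3})$. Hence
$$
X=\frac{2e^{i\pi/6}}{\sqrt3}\,\Gamma(\tfrac13)\,\mu^{-1/3}\Big[\nu+e^{-i\pi/3}\delta+O\big(|\nu|m^{-2/3}+m^{-5/3}\big)\Big],\qquad
\delta=\frac{\Gamma(\frac53)}{\Gamma(\frac13)}\,b\,\mu^{-4/3}. \tag{28}
$$

Now $|\nu+e^{-i\pi/3}\delta|^2=\nu^2+\nu\delta+\delta^2\ge\frac12(\nu^2+\delta^2)$. Because $\kappa$ is a nonzero integer, either $|\nu|\ge\frac12$ or $\gamma>2$. In the second case $\delta$ is at least a constant times $m^{-4/3}$. So the relative error in (28) is always $O(m^{-1/3})$. Since $R=|\beta|^2/(1+|\beta|^2)$, we conclude that
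$$
\boxed{\;R=\tfrac43\,\Gamma(\tfrac13)^2\,\mu^{-2/3}\,(\nu^2+\nu\delta+\delta^2)\,e^{-4\pi\sigma}\,\big[1+O(m^{-1/3})\big],\qquad \nu=\kappa+\frac{\sigma}{4m}\;} \tag{29}
$$

This derivation did not use (9), so the two methods can be checked against each other at $\sigma=m$, where $\delta=0$. Replacing $4ms(\theta)$ by its leading term $\mu\theta^3$ in (22) gives $I_1^2=I_2=\frac19\Gamma(\frac13)^2\mu^{-2/3}$. To leading order, then,
$$K-1=4\nu^2(I_1^2+2I_2)=\tfrac43\Gamma(\tfrac13)^2\nu^2\mu^{-2/3}.$$
With (9), this reproduces (29), including the constant.

## VI. WHAT DOES THE BLACK HOLE DISTINGUISH?

**Parity and angular momentum.** The kernels (18) are positive and the series (19) converges locally uniformly in $\kappa$. By (9) and (20), *$1/T$ is an entire function of $\kappa$, all of whose Taylor coefficients at $\kappa=0$ are strictly positive.* By (22) the same is true at threshold. Consequently, for all $\sigma\ge m>0$,
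$$
T_{\kappa'}>T_\kappa\qquad\text{whenever}\quad -\kappa\le\kappa'<\kappa . \tag{30}
$$
In particular, of the two waves with a given $j$, the one with $l=j-\frac12$ is always the more strongly absorbed. It is therefore also the more abundant in Hawking radiation at every energy. This asymmetry can be seen in the long-wavelength approximation [2], and (30) shows that it never reverses. Equation (30) also shows that, among the waves with $l=j+\frac12$, the transmission decreases strictly with $j$ and is never total.

**Slow particles.** At $\sigma=m$, equation (22) orders all the waves by $|\kappa+\frac14|$:
$$
1>T_{-1}>T_{1}>T_{-2}>T_{2}>\cdots>0 . \tag{31}
$$
Moreover $R/T=(K-1)/(e^{4\pi m}+1)$, so each threshold value of $T$ increases strictly with $m$.

**Energy.** For $\kappa<0$ the quantity $\nu$ vanishes at
$$\sigma=4(j+\tfrac12)\,m .$$
By (29), $Re^{4\pi\sigma}$ drops there from order $m^{-2/3}$ to order $m^{-10/3}$. Raising $\sigma$ by one unit from this value makes $\nu=1/4m$, which is much larger than $\delta$. Hence
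$$
\frac{R(\sigma=4|\kappa|m+1)}{R(\sigma=4|\kappa|m)}\sim\text{const}\cdot m^{2/3}\to\infty ,
$$
with a positive constant. Thus, for every wave with $l=j-\frac12$ and all sufficiently large $m$, the reflection coefficient is not a decreasing function of the energy.

**Rest mass.** At a given large $\sigma$ and away from the dip, (29) depends on the mass only through the factor $\gamma^{2/3}(\kappa+\gamma/4)^2$. Compare two fixed values of $\gamma$ as $\sigma\to\infty$. For $\kappa=-1$, the heavier particle is reflected more if both values lie in $[1,4)$, which is the trend reported in [3]. The trend is reversed if both exceed $4$. For $\kappa>0$, the heavier particle is reflected less throughout.

Finally, for fixed $\gamma>6$ and large $m$, equation (29) gives $T_{-2}>T_{-1}$. So the monotonicity in $j$ contained in (30) cannot be extended to the waves with $l=j-\frac12$.

## VII. CONCLUDING REMARKS

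We have obtained the reflection and transmission coefficients of a massive Dirac wave in the whole physical parameter space, with no matching at turning points. The solution is a series of integrals rather than a closed expression, and its error bound weakens as $p\to0$. The limiting value at $p=0$ is supplied by (22). The positivity of these series gives the orderings (30) and (31) at every value of the gravitational coupling.

The spectrograph picture of [3] holds in a modified form. For heavy particles the reflection is the Boltzmann factor at the Hawking temperature, multiplied by a mass-dependent prefactor. For $l=j-\frac12$ this prefactor has a dark line at $\sigma=4(j+\frac12)m$. The line lies in an exponentially small quantity, so its interest is one of principle.

We have not treated charged or rotating holes. There the inner horizon changes the argument of §III, and we do not know whether the positivity persists.
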